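\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hol}{\mathrm{Hol}}

\begin{document}

\title[Product charts and SYZ]{Product charts and SYZ for smoothings of
toric Gorenstein singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

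\begin{abstract}
This paper gives a short proof of Lau's formula for the SYZ mirror of a
smoothed toric Gorenstein singularity. A choice of vertices of the Minkowski
summands determines a chart in which a fiber of the Gross fibration is a
standard product torus, and each disc of Maslov index two lies in exactly one
such chart. The open Gromov-Witten invariants, the mirror, and its behavior
under conifold transition all follow from this.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a lattice polytope $P$ is a Minkowski sum $R_0+\dots+R_p$ of
unimodular simplices, where $R_i$ has vertices $0,u^i_1,\dots,u^i_{k_i}$. Then
$P$ is the Newton polytope of
\begin{equation}\label{g}
g=g_0g_1\cdots g_p,\qquad g_i=1+z^{u^i_1}+\dots+z^{u^i_{k_i}}.
\end{equation}
The decomposition also defines a smoothing $X$ of the toric Gorenstein
singularity of $P$, by Altmann \cite{Alt}, and $X$ carries a special Lagrangian
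fibration, by Gross \cite{Gross}. Lau \cite{Lau} found that counting
holomorphic discs on its fibers recovers $g$.

\begin{thm}[Lau; see Theorem \ref{SYZ} for the full statement]\label{main}
The SYZ mirror of $X$ is the hypersurface $\bu\bv=g(z)$.
\end{thm}

The purpose of this paper is to simplify the proof. To expand the product
\eqref{g}, one picks a vertex of each $R_i$. We show that \emph{each such choice
is a coordinate chart, and each chart contains one family of discs}.

More precisely, $X$ has a function $t$ with general fiber $(\C^\times)^d$, where
$d=\dim P$. Its $i$-th singular fiber has one component for each vertex of
$R_i$. A disc of Maslov index two is a section of $t$ over a disc $\Delta$, so
it meets just one component of each singular fiber above $\Delta$. When the
other components are deleted, what remains of $t^{-1}(\Delta)$ together with the
Lagrangian is isomorphic to
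\[
\bigl((\C^\times)^d\times\Delta,\ (S^1)^d\times\partial\Delta\bigr),
\]
where the only sections are the constant ones. The isomorphism is the single
formula \eqref{Phi}. It gives the classification of the discs, their regularity
and their signs at once, for every fiber off the walls.

Lau's second theorem is then a matter of rescaling coordinates.

\begin{thm}[Lau; see Theorem \ref{ct} for the full statement]\label{main2}
Let $Y$ be a toric Calabi-Yau resolution of the same singularity. After an
invertible change of the K\"ahler parameters, the SYZ mirror family of $Y$
continues analytically to a family containing the SYZ mirror of $X$.
\end{thm}

Our proof of Theorem \ref{main} uses only textbook facts. For Theorem
\ref{main2} we quote the mirror of $Y$ from \cite{CLL,CCLT}, as Lau does.

We know of two earlier computations of these disc counts for general $P$. Lau
compares moduli spaces by an induction over the walls, dividing by one Blaschke
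factor at a time until a basic class is reached. He then moves the fiber across
the walls to compare it with a toric fiber, and treats a deformed fibration by a
further Lagrangian isotopy. Achig-Andrango \cite{AA} recovers the potential of
the monotone fibers from the wall-crossing formula of Pascaleff-Tonkonog
\cite{PT}. The argument here has no induction and never moves the Lagrangian,
so it needs no invariance or wall-crossing theorem.

Several ingredients come from earlier work. The view of discs as sections of $t$
is that of Auroux \cite{Aur07,Aur09} for $t=x_1\cdots x_n$ on $\C^n$. For
$A_p$ surfaces it was used by Lekili-Maydanskiy \cite{LM}, and explicit discs
are written down by Yuan \cite{Yuan}. The local model in Lemma \ref{model} also
appears in \cite{AA}. The factors $w_i$ in \eqref{Phi} play the role of Lau's
Blaschke factors, which have their origin in Cho-Oh \cite{CO}. Correcting a lift
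of a disc by a nowhere zero holomorphic function is a standard device; compare
\cite{BK,AAK}. What we add is to apply these factors to the ambient space
instead of to individual discs.

\section{The smoothing and its local models}

Let $\Lambda$ be a lattice of rank $d=n-1$, and let
$P=R_0+\dots+R_p\subset\Lambda_\R$ have dimension $d$. The vertices of $R_i$ are
$u^i_0=0,u^i_1,\dots,u^i_{k_i}$, where $k_i\geq1$ and the nonzero ones are part
of a basis of $\Lambda$. Put $G=\Lambda\otimes\C^\times$, and let $T$ be the
compact torus in $G$, the kernel of $\log|\cdot|:G\to\Lambda_\R$. For
$v\in\Lambda$ and $w\in\C^\times$ write $w^v=v\otimes w\in G$.

Let $\cX$ be the affine toric variety of the cone
\[
\hat\sigma=\mathrm{Cone}\Bigl(\bigcup_i R_i\times\{e_i\}\Bigr)
\subset\Lambda_\R\oplus\R^{p+1}.
\]
Its open torus is $G\times(\C^\times)^{p+1}$, with coordinates
$(\zeta,t_0,\dots,t_p)$. For distinct complex numbers $c_0=0,c_1,\dots,c_p$,
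Altmann's smoothing is
\[
X=\{t_i=t-c_i\text{ for all }i\}\subset\cX,\qquad t:=t_0.
\]
The SYZ construction also needs a divisor over $t=\infty$. Let $\bar\cX$ be
obtained by adding the ray through $-e_0-\dots-e_p$ to the fan, and let $\bar X$
be the closure of $X$ in $\bar\cX$.\footnote{In \cite{Lau} larger cones through
this ray are added too. They contribute only base points of the pencil $t$,
where the Gross fibration is undefined, so we leave them out.}

\begin{lemma}\label{model}
The variety $\bar X$ is smooth, and $t$ extends to a map $\bar X\to\bP^1$ with
affine fibers and $t^{-1}(\C)=X$. It has the following form.
\begin{enumerate}
\item Over $\bP^1-\{c_0,\dots,c_p\}$, the map $(\zeta,t)$ identifies $\bar X$
with the product of $G$ and the base.
\item Fix $i$ and put $k=k_i$. Extend $u^i_1,\dots,u^i_k$ to a basis of
$\Lambda$. Over a neighborhood of $c_i$, the space $\bar X$ is identified with
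$\C^{k+1}\times(\C^\times)^{d-k}$, with coordinates $x_0,\dots,x_d$ such that
\begin{equation}\label{local}
t-c_i=x_0x_1\cdots x_k,\qquad \zeta=(x_1,\dots,x_d).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The locus in $\cX$ where no $t_l$ vanishes is the open torus. Together with
the new divisor it forms a chart $G\times\C\times(\C^\times)^p$ with coordinates
$\zeta$, $1/t$ and $t_l/t$ for $l\geq1$. There $\bar X$ is the graph
$t_l/t=1-c_l/t$.

(2) The locus in $\cX$ where $t_l\neq0$ for all $l\neq i$ is the toric chart of
the unimodular cone over $R_i\times\{e_i\}$. It is
$\C^{k+1}\times(\C^\times)^{d-k+p}$, with coordinates
$x_0=t_i/(\zeta_1\cdots\zeta_k)$, $x_j=\zeta_j$ for $j\geq1$, and $t_l$ for
$l\neq i$. There $X$ is the graph $t_l=x_0\cdots x_k+c_i-c_l$.
\end{proof}

For $0\leq j\leq k_i$, let $E^i_j$ be the component $\{x_j=0\}$ of
$t^{-1}(c_i)$. We attach it to the vertex $u^i_j$.

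\section{Fibers of the Gross fibration and of its variants}

Let $\omega$ be the restriction to $\bar X$ of a toric K\"ahler form on
$\bar\cX$, and let $\mm:\bar X\to\Lambda_\R^*$ be a moment map for $T$. Fix
$K>0$ different from all the $c_i$, and put $D_0=t^{-1}(K)$ and
$D_\infty=t^{-1}(\infty)$. The Gross fibration is
$\pi^K=(\mm,|t-K|^2-K^2)$. Away from $D_0$ and $D_\infty$ its fibers are the
sets
\begin{equation}\label{F}
F=\mm^{-1}(b)\cap t^{-1}(C),
\end{equation}
where $C$ is a circle centered at $K$. Lau also uses a variant $\underline\pi$,
in which the circles are deformed so that one of them passes through every
$c_i$.

To treat both together, let $C\subset\C$ be any smooth Jordan curve enclosing
$K$. Call the set \eqref{F} a \emph{regular fiber} if it is nonempty, compact
and transversally cut out. Then $T$ acts on $F$ with finite stabilizers. The
orbits have codimension one in $F$ and are $\omega$-orthogonal to $TF$, so $F$
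is Lagrangian. The index formula below, and its proof, are due to Auroux
\cite[Lemma 3.1]{Aur07}.

\begin{lemma}\label{fiber}
Let $F$ be a regular fiber.
\begin{enumerate}
\item The map $t:F\to C$ is a surjective submersion, and
$\beta\in H_2(\bar X,F)$ has Maslov index
$\mu(\beta)=2\beta\cdot(D_0+D_\infty)$.
\item If $C$ contains no $c_i$, then
$F=\{(\zeta,t)\in G\times C:\log|\zeta|=\phi(t)\}$ for a smooth function
$\phi:C\to\Lambda_\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The form
$\Omega=\der\log\zeta_1\wedge\dots\wedge\der\log\zeta_d\wedge\der\log(t-K)$ is a
unit times $\der x_0\wedge\dots\wedge\der x_d$ in the chart \eqref{local}. So it
has no zeros, and its polar divisor is $D_0+D_\infty$. Let $\xi_1,\dots,\xi_d$
generate the action of $T$, and let $V$ complete them to a basis of $TF$ at some
point. Then
\[
\Omega(\xi_1,\dots,\xi_d,V)=(\sqrt{-1})^d\,\frac{\der t(V)}{t-K}.
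\]
This is nonzero because $F$ is Lagrangian. Hence $t:F\to C$ is a submersion,
and it is onto by compactness. Now let $V$ lift the unit tangent field of $C$.
The right side becomes a function on $C$ of winding number $1-1=0$. So along
$F$ the section $\Omega^{-1}$ of $\det T\bar X$ is homotopic, through nowhere
zero sections, to a section of $\det TF$. Therefore $\mu(\beta)$ is twice the
number of zeros of $\Omega^{-1}$ on $\beta$.

(2) On $G\times\{t\}$ the moment map is a function of $s=\log|\zeta|$. Let
$0\neq v\in\Lambda_\R$ generate the vector field $\xi$. With the convention
$\der\langle\mm,v\rangle=-\iota_\xi\omega$, the derivative of
$\langle\mm(s),v\rangle$ in the direction $v$ is $\omega(\xi,J\xi)>0$. So
$s\mapsto\mm(s)$ is an injective local diffeomorphism. By (1) it takes the value
$b$, at a unique point $\phi(t)$, and $\phi$ is smooth by the implicit function
theorem.
\end{proof}

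\begin{lemma}\label{area}
There are a primitive $\lambda$ of $\omega|_X$ and a constant $A$ such that
$\int_\beta\omega=\int_{\partial\beta}\lambda+A\,(\beta\cdot D_\infty)$ for all
$\beta\in H_2(\bar X,X)$.
\end{lemma}

\begin{proof}
An interior lattice point of $\hat\sigma$ gives a $\C^\times$-action contracting
$\cX$ to a point. It extends to a holomorphic map $\C\times X\to\cX$ which is
the inclusion at $1$ and constant at $0$. Pulling back the K\"ahler form shows
that $\omega|_X$ is exact, say $\omega|_X=\der\lambda$. The pair
$(\omega,\lambda)$ defines a class in $H^2(\bar X,X;\R)$. By the Thom
isomorphism this group is spanned by intersection with $D_\infty\cong G$.
\end{proof}

\section{SYZ of the smoothing}

We recall the construction of \cite{CLL} in the form used in \cite{Lau}. A
regular fiber $F$ lies \emph{on the wall} if it bounds a non-constant
holomorphic disc of Maslov index zero. For $F$ off the wall, let $\cM_1(\beta)$
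be the space of stable discs in the class $\beta$ with one boundary marked
point. The \emph{open Gromov-Witten invariant} $n_\beta$ is the degree of
$\ev:\cM_1(\beta)\to F$ when $\mu(\beta)=2$, and is zero otherwise. We use the
spin structure of the frame $(\xi_1,\dots,\xi_d,V)$ and the usual sign
convention, in which the basic disc of a product torus in
$(\C^\times)^d\times\C$ counts $+1$ \cite{CO}.

The semi-flat mirror consists of the pairs $(F,\nabla)$, where $F$ is a regular
fiber of $\pi^K$ and $\nabla$ is a flat $U(1)$-connection on $F$. Its
coordinates are
\[
z^\gamma=\exp\Bigl(-\int_\gamma\lambda\Bigr)\Hol_\nabla(\gamma),
\qquad\gamma\in H_1(F).
\]
Each $v\in\Lambda$ gives an orbit loop in every fiber, so $z^v$ is globally
defined. Off the wall, put
\[
Z_\beta=\exp\Bigl(-\int_\beta\omega\Bigr)\Hol_\nabla(\partial\beta),\qquad
\bu=\sum_{\beta\cdot D_0=1}n_\beta Z_\beta,\qquad
\bv=e^{A}\sum_{\beta\cdot D_\infty=1}n_\beta Z_\beta.
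\]
The \emph{SYZ mirror} is $\check X=\mathrm{Spec}\,R$, where $R$ is the
$\C$-algebra of functions generated by $\bu$, $\bv$ and the $z^v$. The constant
$e^A$ is only a normalization and does not affect $R$.

Let $\Delta_0\ni K$ and $\Delta_\infty\ni\infty$ be the two closed discs in
$\bP^1$ bounded by $C$.

\begin{lemma}\label{section}
Suppose that $C$ contains no $c_i$. Then every non-constant stable disc on $F$
has Maslov index at least two. If the index is two and there is one boundary
marked point, then the domain is a single disc, and $t$ maps it isomorphically
onto $\Delta_0$ or $\Delta_\infty$.
\end{lemma}

\begin{proof}
Let $f$ be a component. If $t\circ f$ is constant, so is $f$. For a sphere this
holds because the fibers of $t$ are affine. For a disc it holds because
$\log|\zeta\circ f|$ is harmonic and, by Lemma \ref{fiber}(2), constant on the
boundary.

Otherwise $t\circ f$ is an open map on the interior. It covers the interiors of
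$\Delta_0$ and $\Delta_\infty$ with degrees $d_0,d_\infty\geq0$, which are not
both zero, and are equal for a sphere. By Lemma \ref{fiber}(1), $f$ contributes
$2(d_0+d_\infty)$ to the index. So in index two there is just one non-constant
component, and it is a disc with $d_0+d_\infty=1$. With a single marked point,
stability then excludes constant components. Finally $t\circ f$ is a conformal
map onto the interior of $\Delta_0$ or $\Delta_\infty$, and such a map is a
diffeomorphism up to the boundary because $C$ is smooth.
\end{proof}

\begin{prop}\label{wall}
A regular fiber lies on the wall if and only if $C$ contains some $c_i$.
\end{prop}

\begin{proof}
One direction is Lemma \ref{section}. If $c_i\in C$, then by Lemma
\ref{fiber}(1) $F$ has a point on some $E^i_j$. Choose $l\neq j$ with
$0\leq l\leq k_i$. The circle in $T$ generated by $u^i_l-u^i_j$ rotates $x_l$
and $x_j$ and fixes the other coordinates. The orbit of our point is
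non-constant and has $x_j=0$, so it bounds a disc in the $x_l$-direction. This
disc lies in $E^i_j$ and so has index zero.
\end{proof}

From now on $F$ is off the wall. By Lemma \ref{fiber}(2),
$H_1(F)=\Lambda\oplus\Z\gamma_0$, where $\gamma_0$ runs counterclockwise over
$C$ with $\arg\zeta$ constant. Put $z_0=z^{\gamma_0}$.

\begin{defn}[Labels]
A \emph{label} $a$ consists of a disc $\Delta\in\{\Delta_0,\Delta_\infty\}$ and
a vertex $a_i$ of $R_i$ for each $i$ with $c_i\in\Delta$. Let $U_a$ be obtained
from $t^{-1}(\Delta)$ by deleting every $E^i_j$ with $c_i\in\Delta$ and
$u^i_j\neq a_i$.
\end{defn}

The next lemma is the main step.

\begin{lemma}[Product charts]\label{chart}
Each holomorphic section of $t$ over $\Delta_0$ or $\Delta_\infty$ lies in $U_a$
for exactly one label $a$. For each label there is a $G$-equivariant
diffeomorphism of pairs over $\Delta$, holomorphic in the interior,
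\[
\Phi_a:(G\times\Delta,\ T\times C)\longrightarrow(U_a,F).
\]
\end{lemma}

\begin{proof}
Along a section, $x_0\cdots x_k=t-c_i$ has a simple zero at $c_i$, so exactly
one factor vanishes there. This proves the first claim.

Put $w_i=t-c_i$ if $\Delta=\Delta_0$, and $w_i=(t-c_i)/(t-K)$ if
$\Delta=\Delta_\infty$. Solving the Dirichlet problem and taking a harmonic
conjugate gives a smooth $h:\Delta\to\Lambda\otimes\C$, holomorphic in the
interior, with $\mathrm{Re}\,h=\phi-\sum_{c_i\in\Delta}a_i\log|w_i|$ on $C$.
Define $\Phi_a(\eta,t)=(\zeta,t)$ by
\begin{equation}\label{Phi}
\zeta=\eta\,e^{h(t)}\prod_{c_i\in\Delta}w_i(t)^{a_i}.
\end{equation}
Away from the $c_i$ this is an isomorphism, by Lemma \ref{model}(1). Over $C$ we
have $\log|\zeta|=\log|\eta|+\phi$, so $T\times C$ is mapped onto $F$.

It remains to look near $c_i$. Let $a_i=u^i_j$ and write
$\zeta=y\,(t-c_i)^{a_i}$. Here $y=(y_1,\dots,y_d)$ is $\eta$ times a holomorphic
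$G$-valued function of $t$, so $(y,t)$ can be used in place of $(\eta,t)$.
Define $y_0$ by $y_0y_1\cdots y_k=1$. In the coordinates \eqref{local}, the map
$\Phi_a$ reads
\[
x_j=(t-c_i)\,y_j,\qquad x_l=y_l\quad(0\leq l\leq d,\ l\neq j).
\]
This extends across $t=c_i$ to a biholomorphism onto
$\{x_l\neq0\text{ for all }l\neq j\}$, which is $U_a$ in this chart. The inverse
is given by $y_l=x_l$ for $l\neq j$ and $t=c_i+x_0\cdots x_k$.
\end{proof}

Let $\beta_a$ be the class of the disc $\Phi_a(\{1\}\times\Delta)$. Each $w_i$
in \eqref{Phi} has one simple zero and no pole in $\Delta$, so the argument
principle gives
\begin{equation}\label{boundary}
\partial\beta_a=\pm\gamma_0+\sum_{c_i\in\Delta}a_i,
\end{equation}
with the plus sign for $\Delta_0$ and the minus sign for $\Delta_\infty$.

\begin{thm}\label{GW}
The classes $\beta_a$ are distinct, and they are the only classes of Maslov
index two represented by stable discs. All these discs are Fredholm regular, the
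map $\ev:\cM_1(\beta_a)\to F$ is a diffeomorphism, and $n_{\beta_a}=1$.
\end{thm}

\begin{proof}
The number $\beta_a\cdot D_0$ determines $\Delta$. For $c_i\in\Delta$, the
number $\beta_a\cdot E^i_j$ is $1$ if $u^i_j=a_i$ and $0$ otherwise. So the
classes are distinct.

By Lemmas \ref{section} and \ref{chart}, the stable discs of index two are the
maps $t\mapsto\Phi_a(\eta(t),t)$, where $\eta:\Delta\to G$ is holomorphic and
$\eta(C)\subset T$. The harmonic function $\log|\eta|$ vanishes on $C$, so
$\eta$ is a constant in $T$. Thus $\cM_1(\beta_a)=T\times C$ and $\ev=\Phi_a$.

The chart $\Phi_a$ identifies the linearized problem with $\bar\partial$ on
$(\C,\R)^{d}\oplus(T\Delta,TC)$. The summands have rank one and Maslov index $0$
or $2$, so $\bar\partial$ is onto \cite[Theorem C.1.10]{MS}. Since $\Phi_a$ is
equivariant and preserves $t$, it matches the spin structure of $F$ with the
standard one on $T\times C$. So the sign is that of the product torus, namely
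$+1$.
\end{proof}

\begin{thm}\label{SYZ}
The SYZ mirror of $X$ is
\[
\check X=\{(\bu,\bv,z)\in\C^2\times(\C^\times)^{n-1}:\bu\bv=g(z)\},
\]
where
\[
g(z)=\prod_{i=0}^p\Bigl(1+\sum_{j=1}^{k_i}z^{u^i_j}\Bigr)
=\sum_{v\in P\cap\Lambda}n_vz^v.
\]
Here $n_v$ is the number of ways to write $v=a_0+\dots+a_p$ with $a_i$ a vertex
of $R_i$, and $n_v=1$ when $v$ is a vertex of $P$. The mirror does not depend on
the smoothing parameters $c_i$.
\end{thm}

\begin{proof}
By Lemma \ref{area}, $Z_\beta=e^{-A(\beta\cdot D_\infty)}z^{\partial\beta}$.
Summing over the labels, Theorem \ref{GW} and \eqref{boundary} give
\begin{equation}\label{uv}
\bu=z_0\prod_{c_i\in\Delta_0}g_i(z),\qquad
\bv=z_0^{-1}\prod_{c_i\in\Delta_\infty}g_i(z).
\end{equation}
Hence $\bu\bv=g$ in every chamber.

There are no other relations. Modulo this one, any polynomial in $\bu,\bv$ over
$\C[\Lambda]$ has the form $\sum_{m\geq0}f_m\bu^m+\sum_{m<0}f_m\bv^{-m}$ with
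$f_m\in\C[\Lambda]$. By \eqref{uv}, its $m$-th term is $z_0^mf_m$ times a
nonzero element of $\C[\Lambda]$. On the torus of flat connections of a single
fiber, the monomials $z_0^mz^v$ are nonzero multiples of distinct characters. So
the sum vanishes only if every $f_m$ does.

The description of $n_v$ comes from expanding the product. A linear function
maximized on $P$ only at a vertex $v$ is maximized at a single vertex of each
$R_i$, and so $n_v=1$.
\end{proof}

A regular fiber of $\underline\pi$ above its wall lies over a curve enclosing
every $c_i$. Theorem \ref{GW} applies to it directly, and the discs contained in
$X$ are those over $\Delta_0$. This gives the following.

\begin{cor}\label{W}
If $C$ encloses every $c_i$, the disc potential
$W^X=\sum_{\beta\in H_2(X,F)}n_\beta Z_\beta$ equals $z_0\,g(z)$.
\end{cor}

\begin{remark}
In \cite{Lau} a class $\beta$ of index two is written as $\beta_0$ or
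$\beta_\infty$ plus $\sum n^i_j\beta^i_j$. In our terms
$n^i_j=\beta\cdot E^i_j$ for $j\geq1$. So Theorem \ref{GW} recovers
\cite[Theorem 4.7]{Lau}, where for $\beta_\infty$ the relevant walls are those
above the fiber. Three details differ from the treatment there. The function
$\phi$ is not assumed constant, which is why $e^h$ appears in \eqref{Phi}. The
space $\bar X$ does contain holomorphic spheres, such as
$\zeta=\mathrm{const}$, and Lemma \ref{section} excludes them by their index.
Finally, the $n_v$ are called positive in \cite[Theorem 4.8]{Lau}, but they can
vanish; see Section \ref{quadric}.
\end{remark}

\section{Conifold transitions}

Let $Y$ be a semi-projective toric Calabi-Yau manifold given by a unimodular
triangulation of $P$, and put $P_\Z=P\cap\Lambda$. Then
\[
H_2(Y)=\Bigl\{\alpha\in\Z^{P_\Z}:\sum_v\alpha_v=0,\ \sum_v\alpha_vv=0\Bigr\}
\]
has rank $r=|P_\Z|-n$. Let $q=(q_1,\dots,q_r)$ be the K\"ahler parameters for a
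nef basis of $H^2(Y)$. We quote the following from \cite{CLL} and
\cite[Theorems 1.1, 1.4 and 1.5]{CCLT}. The disc potential of a moment-map fiber
is $W^Y=z_0\,g^Y$, and the SYZ mirror $\check Y_q$ is $\bu\bv=g^Y$, where
\[
g^Y=\sum_{v\in P_\Z}b_vz^v,\qquad b_v=C_v\,(1+\delta_v(q)).
\]
The $C_v$ are Laurent monomials in $q$ with $\prod_vC_v^{\alpha_v}=q^\alpha$ for
$\alpha\in H_2(Y)$. The $\delta_v$ are convergent power series with
$\delta_v(0)=0$. We do not need their explicit form.

\begin{thm}\label{ct}
Choose a set $S$ of $n$ affinely independent points $v\in P_\Z$ with
$n_v\neq0$, for instance vertices of $P$. For small $\epsilon>0$ there is an
invertible holomorphic change of coordinates
$q\mapsto\check q=(\check q_v)_{v\in P_\Z-S}$ on the region
$\{0<|q_l|<\epsilon,\ |\arg q_l|<\epsilon\}$ such that, after rescaling the
coordinates $z_0$, $z$ and $\bu$:
\begin{enumerate}
\item $W^Y$ and $\check Y_q$ continue analytically to all $\check q\in\C^r$;
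\item at the point $\check q_v=n_v$ they equal $W^X$ and $\check X$.
\end{enumerate}
If $S$ spans a unimodular simplex, the condition on $\arg q_l$ can be dropped.
\end{thm}

\begin{proof}
Let $\ell:\Lambda_\R\to\C$ be the affine function with $\ell(v)=\log(n_v/b_v)$
for $v\in S$. Rescale $z$ using the linear part of $\ell$, and $z_0$ and $\bu$
using its constant term, so that each $b_v$ is multiplied by $e^{\ell(v)}$. Then
$g^Y$ becomes
\[
\sum_{v\in S}n_vz^v+\sum_{v\in P_\Z-S}\check q_vz^v,\qquad
\check q_v:=b_ve^{\ell(v)}.
\]
This is a polynomial in $\check q$, and it equals $g$ when $\check q_v=n_v$.
With Theorem \ref{SYZ} and Corollary \ref{W}, this proves (1) and (2).

To see that $q\mapsto\check q$ is invertible, define $\tilde q$ by
$\tilde q^{\,\alpha}=\prod_vb_v^{\alpha_v}$. Then $\tilde q_l=q_l(1+O(q))$, so
$q\mapsto\tilde q$ is biholomorphic near $0$. For $v\notin S$, let
$\alpha(v)\in H_2(Y;\Q)$ be the relation supported on $S\cup\{v\}$ with
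coefficient $1$ at $v$. These relations form a basis. Since
$\sum_w\alpha(v)_w\,\ell(w)=0$, we have
\[
\check q_v=\tilde q^{\,\alpha(v)}\prod_{w\in S}n_w^{-\alpha(v)_w}.
\]
So $\log\check q$ is an invertible affine function of $\log\tilde q$, and
$\tilde q\mapsto\check q$ is injective when the arguments are small. If $S$ is
unimodular, the $\alpha(v)$ form an integral basis, and
$\tilde q\mapsto\check q$ is an automorphism of $(\C^\times)^r$.
\end{proof}

\section{Examples}

\subsection{Surfaces of type $A_p$}
Take $R_i=[0,1]$ for all $i$. Then $X=\{xy=\prod_i(t-c_i)\}$ and $\zeta=x$. A
label records which of $x$ and $y$ vanishes on the disc over each $c_i\in\Delta$.
A fiber above all the walls bounds $2^{p+1}$ families of discs of index two in
$X$, and the mirror is $\bu\bv=(1+z)^{p+1}$.

\subsection{The hexagon}
The cone over the del Pezzo surface of degree six has two smoothings, with
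\[
g=(1+z_1)(1+z_2)(1+z_1z_2)\quad\text{and}\quad
g=(1+z_1+z_1z_2)(1+z_2+z_1z_2).
\]
The interior point $(1,1)$ is a sum of vertices in two ways for the first
decomposition and in three ways for the second. Above all the walls, there are
accordingly two or three charts whose discs have boundary $\gamma_0+(1,1)$.

\subsection{Cone over $\bP^1\times\bP^1$}\label{quadric}
Let $R_0$ and $R_1$ be the segments from $0$ to $(1,1)$ and to $(1,-1)$. The
singularity is isolated, and
\[
g=1+z_1z_2+z_1z_2^{-1}+z_1^2.
\]
The interior point $v=(1,0)$ has $n_v=0$. It is a vertex of every unimodular
triangle in $P$. This is why Theorem \ref{ct} allows sets $S$ that are not
unimodular.

\end{document}
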